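\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,fullpage,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathscr P}

\title[A short proof of exponential mixing of all orders]{A short proof of exponential mixing of all orders for automorphisms of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchi and Dinh showed that, for an automorphism of a compact K\"ahler manifold with simple action on cohomology, H\"older observables mix exponentially at all orders with respect to the measure of maximal entropy. We give a short proof of their theorem. It works with smooth forms and needs no estimate on super-potentials. The rate that it gives does not depend on the number of observables.
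\end{abstract}

\maketitle

\noindent
{\bf Notation.}
Forms are smooth and real unless otherwise stated, and $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Positivity is meant in the strong sense \cite[Chapter III]{Demailly}, and $|R|\le S$ means that $S+R$ and $S-R$ are positive. Such inequalities can be added, wedged together, and pulled back by holomorphic maps. On a compact K\"ahler manifold $(X,\omega)$, every $(r,r)$-form $R$ satisfies $|R|\le c\,\omega^r$ for some $c>0$.

The class of a closed form or current $S$ is $\{S\}$. We fix a norm $\|\cdot\|$ on each cohomology group, and $\|\cdot\|_\infty$ is the uniform norm on forms. For forms $R,S$ on $X$, we write $R\otimes S$ for the form $R(x)\wedge S(y)$ on $X\times X$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that never depend on the observables or on the times at which they are evaluated.

\section{Introduction}

Throughout this note, $f$ is a holomorphic automorphism of a connected compact K\"ahler manifold $(X,\omega)$, and $k=\dim X$. The spectral radius of $f^*$ on $H^{r,r}(X,\R)$ is the \emph{dynamical degree} $d_r$; in particular $d_0=d_k=1$. We suppose that $f$ has \emph{simple action on cohomology}. This means that one degree $d_p$ is larger than all the others, and that $d_p$ is the only eigenvalue of maximal modulus of $f^*$ on $H^{p,p}(X,\R)$, eigenvalues being counted with multiplicity. Thus $0<p<k$. The \emph{auxiliary degree} $\delta<d_p$ is the largest among the $d_r$ with $r\ne p$ and the moduli of the remaining eigenvalues on $H^{p,p}(X,\R)$.

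Dinh and Sibony \cite{DS05,DS10JAG} attached to such a map two \emph{Green currents} $T_+$ and $T_-$. They are positive and closed, have bidegrees $(p,p)$ and $(k-p,k-p)$, and satisfy $f^*T_+=d_pT_+$ and $f_*T_-=d_pT_-$. After normalization, $\mu:=T_+\wedge T_-$ is an invariant probability measure, the \emph{equilibrium measure}. It is the only measure of maximal entropy \cite{DTD12}; see \cite{Cantat01} for surfaces. Correlations of two H\"older observables decay exponentially by \cite{DS10}. Our subject is the corresponding property for any number of observables.

\begin{definition}\label{d:mixing}
The measure $\mu$ is \emph{exponentially mixing of all orders} for $\Cc^\gamma$ observables, with rates $0<\theta_\kappa<1$, if for each $\kappa\ge1$ there is a constant $C_\kappa$ such that
\[
\Big|\Big\langle\mu,\prod_{j=0}^\kappa g_j\circ f^{n_j}\Big\rangle-\prod_{j=0}^\kappa\langle\mu,g_j\rangle\Big|
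\le C_\kappa\,\theta_\kappa^{\,m}\prod_{j=0}^\kappa\|g_j\|_{\Cc^\gamma},
\qquad m:=\min_{0\le j<\kappa}(n_{j+1}-n_j),
\]
whenever $g_0,\dots,g_\kappa$ are real $\Cc^\gamma$ functions on $X$ and $n_0\le\dots\le n_\kappa$ are integers.
\end{definition}

\begin{theorem}\label{t:main}
Let $f$ have simple action on cohomology, and let $d_p$, $\delta$, $\mu$ be as above. Take $\delta<\delta'<d_p$ and $0<\gamma\le2$. Then $\mu$ is exponentially mixing of all orders for $\Cc^\gamma$ observables, with
\[
\theta_\kappa=(d_p/\delta')^{-\gamma/4}\qquad\text{for every }\kappa\ge1.
\]
\end{theorem}

With the rate $(d_p/\delta')^{-(\gamma/2)^{\kappa+1}/2}$, this is the theorem of Bianchi and Dinh \cite[Theorem 1.2]{BD23}. Since $(\gamma/2)^{\kappa+1}/2\le\gamma/4$, Theorem \ref{t:main} contains their statement. The two rates agree for $\gamma=2$, and the one above is better for $\gamma<2$. Analogous theorems hold for H\'enon maps \cite{BD24} and for generic birational maps of $\mathbb P^k$ \cite{DTV24}.

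The heart of \cite{BD23} is a H\"older estimate, uniform in the times $n_j$, for the super-potentials of certain currents on $X\times X$. It is obtained from the domination principle of \cite{DNV18} and a study of the action of $f^*$ on super-potentials. It is then inserted in the quantitative equidistribution theorem of \cite{DS10}, applied to the map $(f,f^{-1})$. Super-potentials are also the main tool of Vergamini and Wu \cite{VW26}, who treat d.s.h.\ observables (not considered here), and of the refined equidistribution theorems in \cite{BBR26,Vergamini25}.

The proof below uses none of these results, nor the mixing of $\mu$. From the construction of $\mu$ we take only its invariance and the qualitative formula \eqref{e:mu}. The other external tools are Hodge theory and a classical fact about the blow-up of the diagonal, recalled in Section \ref{s:forms}.

\medskip

The two consequences drawn in \cite{BD23} follow as they do there. The first comes from the theorem of Bj\"orklund and Gorodnik \cite{BG20} that exponential mixing of all orders implies the Central Limit Theorem.

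\begin{corollary}
Let $f$ and $\mu$ be as in Theorem \ref{t:main}, and let $g$ be a real H\"older function with $\langle\mu,g\rangle=0$. Under $\mu$, the law of $n^{-1/2}\sum_{j=0}^{n-1}g\circ f^j$ converges to the centred, possibly degenerate, Gaussian law of variance $\sum_{j\in\Z}\langle\mu,g\,(g\circ f^j)\rangle$.
\end{corollary}

For the second, recall that a surface automorphism of positive entropy has simple action on cohomology, with $p=1$ and $\delta=1$ \cite{Cantat01}.

\begin{corollary}
Suppose that $k=2$ and that $f$ has positive entropy. For $1<d'<d_1$ and $0<\gamma\le2$, the measure $\mu$ is exponentially mixing of all orders for $\Cc^\gamma$ observables with $\theta_\kappa=(d')^{-\gamma/4}$, and these observables obey the Central Limit Theorem.
\end{corollary}

\subsection*{Strategy of the proof of Theorem \ref{t:main}}
In \cite{BD23} the product of the observables is cut at the first gap $n_1-n_0$. The later times can be arbitrarily large compared with this gap, which is why a uniform regularity estimate is needed. We cut instead at the \emph{largest} gap, of length $D$, and write the product as $\Phi\Psi$. All the times then lie in a window of length $O(D)$.

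This allows us to replace $T_+$ and $T_-$ by smooth forms obtained with only $O(D)$ iterations of $f$. A telescoping sum shows that the error is exponentially small in $D$ (Section \ref{s:green}). The integral $\langle\mu,\Phi\Psi\rangle$ becomes $\int A\wedge B$, where $A$ and $B$ are smooth substitutes for $\Phi T_+$ and $\Psi T_-$.

If $A$ and $B$ were closed, $\int A\wedge B$ could be computed in cohomology. We show in Section \ref{s:forms} that this computation remains nearly correct when $dd^c(A\otimes B)$ is dominated by a positive closed form $\Xi$ with small class. The uniform norm of $\Xi$ only enters through its logarithm. In our case the class of $\Xi$ is exponentially small in $D$, and the logarithm costs a factor $O(D)$ by the choice of the gap. So $\Phi$ and $\Psi$ decorrelate, and an induction on the number of observables ends the proof (Section \ref{s:mixing}).

Each ingredient has a history. The passage to the diagonal of $X\times X$ is due to Dinh \cite{Dinh05}. Proposition \ref{p:diagonal} is an elementary counterpart, for smooth forms, of the logarithmic estimates of Dinh and Sibony, see \cite[Theorem 3.2.6]{DS10JAG} and \cite[Proposition 2.1]{DS10}. Its kernel comes from \cite{GS90} and was used in dynamics in \cite{DS05,DS10JAG}. The bound for $dd^c$ of a product, and its combination with $d_{p+1}<d_p$, are as in \cite[Lemma 3.5]{BD23}. Telescoping is the usual way to construct Green currents. Cutting at the largest gap is a familiar device for weakly dependent sequences, see for instance \cite{DL99}. The contribution of this note is to combine the last two, which removes the need for regularity estimates on currents.

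\section{Almost closed forms on compact K\"ahler manifolds}\label{s:forms}

The map $f$ plays no role in this section. Take $0<p<k$ and set $q:=k-p$. Fix closed $(p,p)$-forms $\alpha_1,\dots,\alpha_h$ and closed $(q,q)$-forms $\beta_1,\dots,\beta_h$ whose classes are Poincar\'e dual bases of $H^{p,p}(X,\R)$ and $H^{q,q}(X,\R)$.

Let $\Pi\colon Y\to X\times X$ be the blow-up of the diagonal $\Delta$, and let $E$ be the exceptional divisor. The manifold $Y$ carries a K\"ahler form $\widehat\omega$ \cite{Blanchard}. We use the following cohomological fact from \cite[1.3.6]{GS90}, in the form stated in \cite[Section 2.1]{DS10JAG}: there is a smooth real closed $(k-1,k-1)$-form $\eta$ on $Y$ such that
\begin{equation}\label{e:eta}
\{[E]\wedge\eta\}=\Pi^*\{[\Delta]\}
\qquad\text{and}\qquad
\Pi_*([E]\wedge\eta)=[\Delta].
\end{equation}
Here $[E]$ and $[\Delta]$ are the currents of integration.

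\begin{proposition}\label{p:diagonal}
Let $A$ and $B$ be forms on $X$ of bidegrees $(p,p)$ and $(q,q)$. Let $\Xi$ be a positive closed $(k+1,k+1)$-form on $X\times X$ with $|dd^c(A\otimes B)|\le\Xi$. Then, for every $t\ge0$,
\[
\Big|\int_XA\wedge B-\sum_{i=1}^h\int_XA\wedge\beta_i\int_X\alpha_i\wedge B\Big|
\lesssim t\,\|\{\Xi\}\|+e^{-t}\|\Xi\|_\infty,
\]
with a constant independent of $A$, $B$, $\Xi$ and $t$.
\end{proposition}

\begin{proof}
By the K\"unneth formula, $[\Delta]$ is cohomologous to a real $(k,k)$-form $\Gamma$ which is a sum of tensor products of closed complex forms of pure bidegree. We can take its part of type $(q,q)\otimes(p,p)$ to be $\sum c_{ij}\,\beta_i\otimes\alpha_j$. For degree reasons, only this part contributes to $\int\Gamma\wedge(A\otimes B)$. Testing against the closed forms $\alpha_i\otimes\beta_j$ shows that $(c_{ij})$ is the identity matrix. Hence the number to be estimated is
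\[
J:=\langle[\Delta]-\Gamma,A\otimes B\rangle.
\]

Let $s$ be the canonical section of the line bundle $\mathcal O(E)$. Choose a Hermitian metric on this bundle such that $\varphi:=\log|s|\le-1$. Since $s$ vanishes to order one along a smooth hypersurface, the function $e^{|\varphi|}=1/|s|$ is integrable on $Y$. The Poincar\'e--Lelong formula gives $[E]=\vartheta+dd^c\varphi$, with $\vartheta$ smooth and closed. The smooth form $\vartheta\wedge\eta-\Pi^*\Gamma$ is exact by \eqref{e:eta}. By the $dd^c$-lemma it equals $dd^c\sigma$ for a smooth $(k-1,k-1)$-form $\sigma$. Therefore
\[
[E]\wedge\eta-\Pi^*\Gamma=dd^c(\varphi\eta+\sigma),
\qquad\text{and}\qquad
|\varphi\eta+\sigma|\lesssim|\varphi|\,\widehat\omega^{k-1}\ \text{ on }Y\setminus E.
\]
We evaluate this identity at $\Pi^*(A\otimes B)$ and use \eqref{e:eta} again:
\[
|J|=\Big|\int_Y(\varphi\eta+\sigma)\wedge\Pi^*dd^c(A\otimes B)\Big|
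\lesssim\int_Y|\varphi|\,\widehat\omega^{k-1}\wedge\Pi^*\Xi.
\]
As $|\varphi|\le t+e^{|\varphi|-t}$, the last integral is at most
\[
t\int_Y\widehat\omega^{k-1}\wedge\Pi^*\Xi\;+\;e^{-t}\int_Ye^{|\varphi|}\,\widehat\omega^{k-1}\wedge\Pi^*\Xi.
\]
The first integral here is a linear function of $\{\Xi\}$. The second is $O(\|\Xi\|_\infty)$ because $e^{|\varphi|}$ is integrable.
\end{proof}

The form $\Xi$ will be supplied by the Leibniz rule.

\begin{lemma}\label{l:product}
Let $\phi_1,\dots,\phi_r$ be smooth real functions on a complex manifold. Suppose that $|\phi_j|\le1$, $|dd^c\phi_j|\le\Omega_j$ and $d\phi_j\wedge d^c\phi_j\le\Omega_j$ for some $(1,1)$-forms $\Omega_j$. Then
\[
|dd^c(\phi_1\cdots\phi_r)|\le r\,(\Omega_1+\dots+\Omega_r).
\]
\end{lemma}

\begin{proof}
The form $dd^c(\phi_1\cdots\phi_r)$ is the sum of the forms $dd^c\phi_j$ and of the forms
\[
R_{jl}:=d\phi_j\wedge d^c\phi_l+d\phi_l\wedge d^c\phi_j\qquad(j<l),
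\]
each multiplied by a function with values in $[-1,1]$. The positivity of $d(\phi_j\pm\phi_l)\wedge d^c(\phi_j\pm\phi_l)$ gives $|R_{jl}|\le\Omega_j+\Omega_l$. Adding the bounds proves the lemma.
\end{proof}

\section{Smooth approximations of the Green currents}\label{s:green}

We return to the setting of Theorem \ref{t:main} and keep the notation $q=k-p$. Fix a number $\rho$ with $\delta/d_p<\rho<\delta'/d_p$.

\subsection{Action on closed forms}
Consider the invertible operators
\[
L:=d_p^{-1}f^*\qquad\text{and}\qquad\Lambda:=d_p^{-1}f_*.
\]
They preserve positivity and commute with $dd^c$. They are adjoint: $\int LR\wedge S=\int R\wedge\Lambda S$ for forms of complementary bidegrees. The hypothesis on $f$ and Poincar\'e duality give, for $n\ge0$,
\begin{equation}\label{e:gap}
\begin{aligned}
\|L^n\|&\lesssim1\ \text{ on }H^{p,p},&\qquad
\|L^n\|&\lesssim\rho^n\ \text{ on }H^{p-1,p-1}\text{ and }H^{p+1,p+1},\\
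\|\Lambda^n\|&\lesssim1\ \text{ on }H^{q,q},&
\|\Lambda^n\|&\lesssim\rho^n\ \text{ on }H^{q+1,q+1}\text{ and }H^{q-1,q-1}.
\end{aligned}
\end{equation}

Choose a closed $(p,p)$-form $\alpha$ in $\{T_+\}$ and a closed $(q,q)$-form $\beta$ in $\{T_-\}$. Then, weakly,
\begin{equation}\label{e:mu}
\mu=\lim_{b\to\infty}\ \lim_{a\to\infty}L^a\alpha\wedge\Lambda^b\beta.
\end{equation}
This is part of the construction of $\mu$ in \cite[Sections 3.3 and 4]{DS10JAG}. Indeed, it is shown there that $L^a\alpha\to T_+$ and $\Lambda^b\beta\to T_-$. It is also shown that the product $T_+\wedge S$, which is the usual one for smooth $S$, is weakly continuous in $S$ among differences of positive closed currents of bounded mass. The forms $\Lambda^b\beta$ are such differences, by \eqref{e:gap} and because $|\beta|\lesssim\omega^q$.

The classes $\{\alpha\}$ and $\{\beta\}$ are fixed by $L$ and $\Lambda$ respectively, so \eqref{e:mu} gives $\int\alpha\wedge\beta=1$. We may thus choose the dual bases of Section \ref{s:forms} with $\alpha_1=\alpha$ and $\beta_1=\beta$. The classes $\{\beta_2\},\dots,\{\beta_h\}$ then span the annihilator of $\{\alpha\}$. This hyperplane is $\Lambda$-invariant and does not contain $\{\beta\}$, so the spectral radius of $\Lambda$ on it is at most $\delta/d_p<\rho$. By the $dd^c$-lemma, there are a $(p-1,p-1)$-form $u$, $(q-1,q-1)$-forms $v_1,\dots,v_h$, and a real matrix $M=(M_{il})_{2\le i,l\le h}$ with $\|M^n\|\lesssim\rho^n$, such that
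\begin{equation}\label{e:potentials}
L\alpha=\alpha+dd^cu,\qquad
\Lambda\beta=\beta+dd^cv_1,\qquad
\Lambda\beta_i=\sum_{l=2}^hM_{il}\beta_l+dd^cv_i\quad(i\ge2).
\end{equation}

\subsection{Convergence on products of observables}
Fix an integer $\kappa\ge1$, and let $K\ge1$. We call a smooth real function $g$ on $X$ \emph{$K$-admissible} if
\[
|g|\le1,\qquad|dd^cg|\le K\omega,\qquad dg\wedge d^cg\le K\omega.
\]
For integers $\ell^-\le\ell^+$, let $\Pc_K[\ell^-,\ell^+]$ be the set of products $G=\prod_jg_j\circ f^{\ell_j}$ with at most $\kappa+1$ factors, where the $g_j$ are $K$-admissible and the \emph{times} $\ell_j$ are integers in $[\ell^-,\ell^+]$. Put $\omega_\ell:=(f^\ell)^*\omega$ for $\ell\in\Z$. By Lemma \ref{l:product}, such a product satisfies
\begin{equation}\label{e:ddcG}
|G|\le1\qquad\text{and}\qquad|dd^cG|\lesssim K\sum_j\omega_{\ell_j}.
\end{equation}
From here on, implicit constants may depend on $\kappa$, but not on $K$.

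\begin{lemma}\label{l:step}
Let $G\in\Pc_K[\ell^-,\ell^+]$, and let $a\ge\ell^+$ and $b\ge-\ell^-$ be integers of any sign. Then, for $1\le i\le h$,
\[
\Big|\int G\,L^a(dd^cu)\wedge\Lambda^b\beta\Big|\lesssim K\rho^{a-\ell^+}
\qquad\text{and}\qquad
\Big|\int G\,L^a\alpha\wedge\Lambda^b(dd^cv_i)\Big|\lesssim K\rho^{b+\ell^-}.
\]
\end{lemma}

\begin{proof}
By Stokes' formula, the first integral equals $\int dd^cG\wedge L^au\wedge\Lambda^b\beta$. We have $|u|\lesssim\omega^{p-1}$ and $|\beta|\lesssim\omega^q$. So, by \eqref{e:ddcG}, its modulus is at most a constant times
\[
K\sum_j\int\omega_{\ell_j}\wedge L^a(\omega^{p-1})\wedge\Lambda^b(\omega^q)
=K\sum_j\int\omega\wedge L^{a-\ell_j}(\omega^{p-1})\wedge\Lambda^{b+\ell_j}(\omega^q),
\]
where we pulled back the $j$-th integrand by $f^{-\ell_j}$. The integrals on the right are cup products, and the exponents $a-\ell_j$ and $b+\ell_j$ are non-negative. By \eqref{e:gap}, the $j$-th one is $O(\rho^{a-\ell_j})$. This proves the first bound. In the same way, the second integral in the statement is controlled by
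\[
K\sum_j\int\omega\wedge L^{a-\ell_j}(\omega^p)\wedge\Lambda^{b+\ell_j}(\omega^{q-1})
\lesssim K\sum_j\rho^{b+\ell_j}\lesssim K\rho^{b+\ell^-}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:truncation}
Let $a,b,n\ge0$ be integers with $a+b\ge2n$, and let $G\in\Pc_K[n-b,a-n]$. Then
\begin{enumerate}
\item[{\rm(i)}] $\displaystyle\int G\,L^a\alpha\wedge\Lambda^b\beta=\langle\mu,G\rangle+O(K\rho^n)$;
\item[{\rm(ii)}] $\displaystyle\int G\,L^a\alpha\wedge\Lambda^b\beta_i=O\big(K(n+1)\rho^n\big)$ for $2\le i\le h$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{l:step} with $\ell^-=n-b$ and $\ell^+=a-n$.

\smallskip
(i) For $r,s\ge0$, set $I_{r,s}:=\int G\,L^{a+r}\alpha\wedge\Lambda^{b+s}\beta$. The first two identities in \eqref{e:potentials} and the lemma give
\[
|I_{r+1,s}-I_{r,s}|\lesssim K\rho^{n+r}
\qquad\text{and}\qquad
|I_{r,s+1}-I_{r,s}|\lesssim K\rho^{n+s}.
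\]
Summing two geometric series, we get $|I_{r,s}-I_{0,0}|\lesssim K\rho^n$ for all $r,s$. Let $r\to\infty$, then $s\to\infty$, and apply \eqref{e:mu}.

\smallskip
(ii) For $0\le s\le n$, consider the vector
\[
y_s:=\Big(\int G\,L^a\alpha\wedge\Lambda^{b-n+s}\beta_i\Big)_{2\le i\le h}.
\]
We have to bound $y_n$. Since $|G|\le1$ and $a+b-n\ge0$, adjointness and \eqref{e:gap} give
\[
\|y_0\|\lesssim\int L^a(\omega^p)\wedge\Lambda^{b-n}(\omega^q)=\int L^{a+b-n}(\omega^p)\wedge\omega^q\lesssim1.
\]
The last identity in \eqref{e:potentials} and the lemma give $y_{s+1}=My_s+O(K\rho^s)$. Hence
\[
\|y_n\|\lesssim\|M^n\|+K\sum_{s=0}^{n-1}\|M^{n-1-s}\|\,\rho^s\lesssim K(n+1)\rho^n.\qedhere
\]
\end{proof}

\section{Exponential mixing of all orders}\label{s:mixing}

We first decorrelate two blocks of observables. The bound is exponentially small in the gap between the blocks, and grows only linearly with the total time span.

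\begin{proposition}\label{p:blocks}
Let $n\ge0$ and $N\ge2n$ be integers. Let $\Phi\in\Pc_K[n,N-n]$ and $\Psi\in\Pc_K[n-N,-n]$ have at most $\kappa+1$ factors in total. Then
\[
|\langle\mu,\Phi\Psi\rangle-\langle\mu,\Phi\rangle\langle\mu,\Psi\rangle|\lesssim K(N+1)\rho^n.
\]
\end{proposition}

\begin{proof}
Set $A:=\Phi\,L^N\alpha$ and $B:=\Psi\,\Lambda^N\beta$. Apply Proposition \ref{p:truncation}(i) to $\Phi\Psi$, $\Phi$ and $\Psi$, with $(a,b)$ equal to $(N,N)$, $(N,0)$ and $(0,N)$ respectively. We obtain
\begin{equation}\label{e:first}
\int A\wedge B=\langle\mu,\Phi\Psi\rangle+O(K\rho^n),
\end{equation}
and
\[
\int A\wedge\beta_1=\langle\mu,\Phi\rangle+O(K\rho^n),
\qquad
\int\alpha_1\wedge B=\langle\mu,\Psi\rangle+O(K\rho^n).
\]
Proposition \ref{p:truncation}(ii) with $(a,b)=(N,0)$ gives $\int A\wedge\beta_i=O(K(n+1)\rho^n)$ for $i\ge2$. Moreover $|\langle\mu,\Phi\rangle|\le1$, and $|\int\alpha_i\wedge B|\lesssim\int\omega^p\wedge\Lambda^N(\omega^q)\lesssim1$ for every $i$. Therefore
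\begin{equation}\label{e:second}
\sum_{i=1}^h\int A\wedge\beta_i\int\alpha_i\wedge B
=\langle\mu,\Phi\rangle\langle\mu,\Psi\rangle+O\big(K(n+1)\rho^n\big).
\end{equation}

It remains to compare the left-hand sides of \eqref{e:first} and \eqref{e:second}. Since $\alpha$ and $\beta$ are closed,
\[
dd^c(A\otimes B)=dd^c(\Phi\otimes\Psi)\wedge(L^N\alpha\otimes\Lambda^N\beta).
\]
Denote the times of $\Phi$ by $\ell_j$ and those of $\Psi$ by $-\ell'_j$, so that all the $\ell_j$ and $\ell'_j$ lie in $[n,N]$. By Lemma \ref{l:product} on $X\times X$, we have $|dd^c(A\otimes B)|\le\Xi$ for the positive closed form
\[
\Xi:=cK\Big(\sum_j\omega_{\ell_j}\otimes1+\sum_j1\otimes\omega_{-\ell'_j}\Big)\wedge\big(L^N(\omega^p)\otimes\Lambda^N(\omega^q)\big),
\]
where $c$ is a large enough constant. Thus $\Xi/(cK)$ is a sum of at most $\kappa+1$ forms of the type
\[
L^\ell\big(\omega\wedge L^{N-\ell}(\omega^p)\big)\otimes\Lambda^N(\omega^q)
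\qquad\text{or}\qquad
L^N(\omega^p)\otimes\Lambda^\ell\big(\omega\wedge\Lambda^{N-\ell}(\omega^q)\big),
\]
with $n\le\ell\le N$. By \eqref{e:gap}, the operators $L^\ell$ and $\Lambda^\ell$ act here on bounded classes of bidegrees $(p+1,p+1)$ and $(q+1,q+1)$, and the other tensor factor has a bounded class. A second use of \eqref{e:gap} gives
\[
\|\{\Xi\}\|\lesssim K\rho^n.
\]
As $L$ and $\Lambda$ are bounded operators for the uniform norm, we also have $\|\Xi\|_\infty\lesssim Ke^{c'N}$ for a constant $c'>0$ depending only on $f$ and $(X,\omega)$. Now apply Proposition \ref{p:diagonal} with $t:=c'N+n\log(1/\rho)$. The two left-hand sides differ by $O(K(t+1)\rho^n)$, and $t\lesssim N$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Put $\tau:=\delta'/d_p$, so that $\rho<\tau<1$. Let $m\ge0$, and let $n_0\le\dots\le n_\kappa$ be integers whose consecutive gaps are all at least $m$.

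\medskip\noindent
{\bf Admissible observables.}
We show by induction on $\kappa$ that $K$-admissible functions $g_0,\dots,g_\kappa$ satisfy
\begin{equation}\label{e:admissible}
\Big|\Big\langle\mu,\prod_{j=0}^\kappa g_j\circ f^{n_j}\Big\rangle-\prod_{j=0}^\kappa\langle\mu,g_j\rangle\Big|\lesssim K\tau^{m/2}.
\end{equation}
For $\kappa=0$ the left-hand side vanishes. For $\kappa\ge1$, let $D=n_{r+1}-n_r$ be a largest gap, and set $n:=\lfloor D/2\rfloor$ and $N:=(\kappa+1)D$. Since $\mu$ is invariant, we can translate all the times so that $n_r=-n$. Then $n_{r+1}\ge n$, and $|n_j|\le n_\kappa-n_0\le\kappa D\le N-n$ for all $j$. So Proposition \ref{p:blocks} applies to
\[
\Phi:=\prod_{j>r}g_j\circ f^{n_j}\qquad\text{and}\qquad\Psi:=\prod_{j\le r}g_j\circ f^{n_j}.
\]
It yields
\[
|\langle\mu,\Phi\Psi\rangle-\langle\mu,\Phi\rangle\langle\mu,\Psi\rangle|
\lesssim K(D+1)\rho^{D/2}\lesssim K\tau^{D/2}\le K\tau^{m/2}.
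\]
Each of $\Phi$ and $\Psi$ has at most $\kappa$ factors, with gaps at least $m$. By the induction hypothesis, $\langle\mu,\Phi\rangle$ and $\langle\mu,\Psi\rangle$ are within $O(K\tau^{m/2})$ of $\prod_{j>r}\langle\mu,g_j\rangle$ and $\prod_{j\le r}\langle\mu,g_j\rangle$ respectively. These four numbers lie in $[-1,1]$, so \eqref{e:admissible} follows.

\medskip\noindent
{\bf H\"older observables.}
Let $g$ be of class $\Cc^\gamma$ and let $0<\epsilon\le1$. Take a partition of unity and convolve in charts with an even mollifier at a scale proportional to $\epsilon$. This standard procedure gives a smooth function $g^\epsilon$ with
\[
\|g-g^\epsilon\|_\infty\lesssim\epsilon^\gamma\|g\|_{\Cc^\gamma}
\qquad\text{and}\qquad
\|g^\epsilon\|_{\Cc^l}\lesssim\epsilon^{\min(0,\gamma-l)}\|g\|_{\Cc^\gamma}\quad(l=0,1,2).
\]
(For $\gamma>1$, evenness cancels the linear term of the Taylor expansion in the first bound.) Note that $2\min(0,\gamma-1)\ge\gamma-2$. Hence there is $c_0>0$, independent of $\epsilon$, such that $g^\epsilon$ is $\epsilon^{\gamma-2}$-admissible whenever $\|g\|_{\Cc^\gamma}\le c_0$.

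By homogeneity we may assume that $\|g_j\|_{\Cc^\gamma}=c_0$ for all $j$. Replacing every $g_j$ by $g_j^\epsilon$ changes the left-hand side of \eqref{e:admissible} by $O(\epsilon^\gamma)$. Consequently,
\[
\Big|\Big\langle\mu,\prod_{j=0}^\kappa g_j\circ f^{n_j}\Big\rangle-\prod_{j=0}^\kappa\langle\mu,g_j\rangle\Big|
\lesssim\epsilon^\gamma+\epsilon^{\gamma-2}\tau^{m/2}.
\]
For $\epsilon:=\tau^{m/4}$ the right-hand side equals $2\tau^{\gamma m/4}$, which is the bound in Theorem \ref{t:main}.
\end{proof}

\begin{remark}
The bound \eqref{e:admissible} is linear in $K$ for every $\kappa$, because $dd^c$ distributes only two derivatives among the factors of a product. This is why the rate does not depend on $\kappa$. Interpolating between $\Cc^0$ and $\Cc^2$ in one observable at a time would instead multiply the exponent by $\gamma/2$ at each step, and give the rate stated in \cite{BD23}.
\end{remark}

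\end{document}
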